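\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\ec}{\textup{ec}}
\newcommand{\Fec}{{\F\textup{-ec}}}
\renewcommand{\phi}{\varphi}

\title{Existentially closed points and the subobject classifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03G30; secondary: 18B25, 18C10}

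\begin{document}

\begin{abstract}
Kamsma and Wrigley characterised the classifying topos of the existentially closed models of a geometric theory, taken in an arbitrary topos, whenever these models are all strongly existentially closed. We give a short, self-contained proof of their theorem in its full generality. The starting point is that a transformation between geometric morphisms is an immersion as soon as it reflects the generic subobject $\top \leq \Omega$. Existentially closed models can then be built by maximising a single subobject and repeating this $\omega$ times, with no use of syntax or of presentability.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A model of a coherent theory is \emph{existentially closed} (e.c.) when every homomorphism from it to another model reflects coherent formulas. Positive model theory relies on two facts about such models \cite{BYP}. First, every model maps to an e.c.\ model. Second, when a tuple in an e.c.\ model fails a coherent formula, it satisfies another one that is inconsistent with it.

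Kamsma and Wrigley \cite{KW} studied both facts for geometric morphisms $\F \to \E$ between arbitrary toposes. The first remains true. The second becomes a stronger condition, called \emph{strong existential closedness} (s.e.c.), a form of which occurs in the work of Blass and \v{S}\v{c}edrov \cite{BS}. Kanalas \cite{Kan24} showed that the two conditions can differ even for coherent theories. The main theorem of \cite{KW} assumes that they agree, and describes the subtopos of $\E$ spanned by the e.c.\ morphisms. The purpose of this note is to give a simpler proof of that theorem.

\textbf{Main results.}
The general statement, \cite[Theorem 7.1]{KW}, is proved below as Theorem \ref{main}, with no additional assumptions. It has the following special case, in which $T^{\ec}$ consists of the geometric sequents that hold in all e.c.\ models of $T$ in $\Set$.

\begin{theorem}[{\cite[Theorem 1.1]{KW}}]
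\label{main-coherent}
If $T$ is a coherent theory and $\G$ is a subtopos of $\Set[T]$ with enough points, then these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\G$ is the subtopos $\Set[T^{\ec}]$,
\item $\G$ is locally zero-dimensional and is $\Set$-entwined with $\Set[T]$ in $\Set[T]$,
\item $\G$ is the largest s.e.c.\ subtopos of $\Set[T]$ with enough points.
\end{enumerate}
The same holds up to equivalence of toposes, as in Theorem \ref{main}.
\end{theorem}

Most of the work in the original proof lies in three results. We replace two of them by short arguments and avoid the third.
\begin{enumerate}
\item \emph{Existence of e.c.\ morphisms} \cite[Theorem 4.12]{KW}. The original argument presents $\E$ by a theory and chooses $\lambda$ with $\F$ locally $\lambda$-presentable. It then nests two transfinite recursions, the inner one running over formulas and over arrows out of $\lambda$-presentable objects. We observe that only the subobject $\top \leq \Omega$ matters (Lemma \ref{test}). So each step just maximises one element of a poset, and $\omega$ steps suffice for every $\F$ (Theorem \ref{existence}).
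\item \emph{Entwined toposes have the same e.c.\ morphisms} \cite[Proposition 4.11]{KW}. The original argument uses two diagram chases. Here both are replaced by one cancellation (Proposition \ref{entwined}).
\item \emph{Strong existential closedness in a coherent topos is independent of the presentation} \cite[Theorem 5.8]{KW}. This is not needed, because the maximality argument treats all presentations at once.
\end{enumerate}

The definitions and the theorems are due to Kamsma and Wrigley, but no result of \cite{KW} is assumed. The short arguments of Section \ref{sec:sec} and the maximality argument in Section \ref{sec:main} are essentially theirs, as is the zigzag in Proposition \ref{entwined}. Theorem \ref{existence} keeps the outline of the classical chain construction \cite[Th\'eor\`eme 1]{BYP}, of which \cite[Theorem 6.21]{Kan22} is a categorical version. Kanalas \cite{Kan24} also describes immersions by comparing two maps of subobject lattices, as we do. Lemma \ref{test} is little more than the universal property of $\Omega$ and may well be folklore, though we have not seen it used for this purpose.

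\textbf{Overview.}
Section \ref{sec:prelim} collects textbook facts. Section \ref{sec:ec} contains the new arguments, on e.c.\ morphisms and entwinement. Section \ref{sec:sec} relates the s.e.c.\ condition to local zero-dimensionality, and Section \ref{sec:main} deduces the two theorems.

\section{Preliminaries and notation}
\label{sec:prelim}
\subsection{Notation and conventions}
All toposes are Grothendieck toposes, and an arbitrary topos $\F$ is fixed throughout.
\begin{enumerate}
\item An \emph{$\F$-point} of $\E$ is a geometric morphism $\F \to \E$. A \emph{transformation} $\eta: p \Rightarrow q$ is a natural transformation $p^* \to q^*$. A topos has \emph{enough $\F$-points} if their inverse image functors are jointly conservative.
\item We write $\neg A$ for the pseudo-complement of $A$ in the frame $\Sub(X)$, and $\top \leq \Omega$ for the generic subobject. Two subobjects are equal if they have the same pullbacks along a jointly epimorphic family.
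\item A \emph{subobject basis} $\B$ for a generating set $\X$ assigns to each $X \in \X$ a set $\B_X \subseteq \Sub(X)$ that generates $\Sub(X)$ under joins.
\end{enumerate}

\begin{fact}
\label{chains}
Non-empty chains of $\F$-points have colimits, computed objectwise on inverse images. Indeed, the objectwise colimit preserves colimits and so has a right adjoint. It preserves finite limits because these commute with directed colimits in $\F$.
\end{fact}

\subsection{Subtoposes}
Call a monomorphism $m$ of $\E$ \emph{valid} in a geometric morphism $f$ into $\E$ if $f^*(m)$ is invertible. Call it valid in a subtopos if it is valid in the inclusion. The \emph{image} of $f$ is the subtopos in its surjection--embedding factorisation, and it has the same valid monomorphisms as $f$. A \emph{union} of subtoposes is their join.

\begin{fact}
\label{subtoposes}
Let $i: \G \hookrightarrow \E$ be a subtopos.
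\begin{enumerate}[label=(\roman*)]
\item A geometric morphism $f$ into $\E$ factors through $\G$ if and only if every monomorphism valid in $\G$ is valid in $f$. In particular, a subtopos is determined by its valid monomorphisms.
\item The functor $i^*$ preserves generating sets, each map $i^*: \Sub(X) \to \Sub(i^*X)$ is onto, and composition with $i$ is full and faithful on $\F$-points.
\item If $\G$ is the union of the images of a class $P$ of $\F$-points, then a monomorphism is valid in $\G$ if and only if it is valid in every member of $P$.
\item If $\G$ is such a union, then it has enough $\F$-points. If $\G$ has enough $\F$-points, then it is the union of their images.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) is \cite[Proposition A4.3.11]{Joh}.

For (ii), recall that $i_*$ is full and faithful and that $i^*$ inverts the unit $u$. The first claim follows by adjunction. Any $C \leq i^*X$ equals $i^*(u_X^{-1}(i_*C))$. A transformation $ip \Rightarrow iq$ is determined by its components at the objects $i_*Y$, and these form the unique transformation $p \Rightarrow q$ that induces it.

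For (iii), we may assume that $P$ is a set, as $\E$ has only a set of subtoposes. By (i), $\G$ is then the image of the induced morphism $\coprod_P \F \to \E$.

For (iv), joint conservativity can be tested on monomorphisms, by passing to images and diagonals. By (ii), the monomorphisms of $\G$ are, up to isomorphism, the $i^*(m)$ with $m$ monic. So $\G$ has enough $\F$-points exactly when each $m$ valid in all $\F$-points of $\G$ is valid in $\G$. Now apply (i) and (iii).
\end{proof}

By (ii), we may regard the $\F$-points of $\G$ as a full subcategory of those of $\E$.

\section{Existentially closed geometric morphisms}
\label{sec:ec}
Given a transformation $\eta: p \Rightarrow q$ of $\F$-points of $\E$ and a subobject $A \leq X$ in $\E$, put
\[
\eta[A] = \eta_X^{-1}(q^*A) \in \Sub(p^*X).
\]
In logical terms, $\eta[A]$ consists of the elements that satisfy $A$ after $\eta$ is applied. The map $A \mapsto \eta[A]$ preserves finite meets and all joins, since $q^*$ and $\eta_X^{-1}$ do. For any $f: Y \to X$ and $\theta: q \Rightarrow r$, naturality gives
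\begin{gather}
\eta[f^{-1}A] = (p^*f)^{-1}(\eta[A]), \label{pullback} \\
p^*A \leq \eta[A] \leq (\theta\eta)[A] = \eta_X^{-1}(\theta[A]). \label{monotone}
\end{gather}

\begin{definition}
We say that $\eta$ \emph{reflects} $A \leq X$ if $\eta[A] = p^*A$, that is, if the naturality square of $A \hookrightarrow X$ is a pullback. An \emph{immersion} is a transformation that reflects all subobjects. An $\F$-point $p$ is \emph{e.c.}\ in $\E$ if every transformation from $p$ to an $\F$-point of $\E$ is an immersion. The union of the images of these e.c.\ $\F$-points is denoted by $\E_\Fec$.
\end{definition}

By Fact \ref{subtoposes}(ii), a transformation between $\F$-points of a subtopos is an immersion there if and only if it is an immersion in the ambient topos.

\begin{lemma}
\label{test}
Let $\B$ be a subobject basis for a generating set $\X$ of $\E$. For $\eta: p \Rightarrow q$, the following are equivalent:
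\begin{enumerate}[label=(\roman*)]
\item $\eta$ is an immersion,
\item $\eta$ reflects every member of $\B$,
\item $\eta$ reflects $\top \leq \Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). Taking joins, $\eta$ reflects every subobject of every $X \in \X$. So by \eqref{pullback}, $\eta[\top]$ and $p^*\top$ have the same pullback along $p^*f$ for every $f: X \to \Omega$ with $X \in \X$. These arrows are jointly epimorphic, which gives (iii). Finally, (iii) implies (i) by \eqref{pullback}, because every subobject is a pullback of $\top$.
\end{proof}

\begin{theorem}
\label{existence}
Every $\F$-point of a topos $\E$ admits a transformation to an e.c.\ $\F$-point of $\E$.
\end{theorem}
\begin{proof}
Call $\eta: p \Rightarrow p'$ \emph{maximal} if $(\theta\eta)[\top] = \eta[\top]$ for every $\theta$ with domain $p'$. Every $p$ is the domain of a maximal transformation. Otherwise, starting from the identity of $p$, we could keep composing so as to enlarge $\eta[\top]$ strictly, taking colimits at limit ordinals (Fact \ref{chains}). By \eqref{monotone}, this would give strictly increasing chains of every ordinal length in the set $\Sub(p^*\Omega)$.

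Now choose maximal transformations $\eta_n: p_n \Rightarrow p_{n+1}$ for $n < \omega$, starting from the given $\F$-point $p_0$. Let $q$ be the colimit, with coprojections $\kappa_n: p_n \Rightarrow q$, and let $\theta: q \Rightarrow r$ be any transformation. As $\kappa_n = \kappa_{n+1}\eta_n$, maximality gives
\[
(\theta\kappa_n)[\top] = \eta_n[\top] = \kappa_n[\top].
\]
This says that $\theta[\top]$ and $q^*\top$ have the same pullback along each coprojection $p_n^*\Omega \to q^*\Omega$. The coprojections are jointly epimorphic, so $\theta[\top] = q^*\top$. By Lemma \ref{test}, $\theta$ is an immersion. Hence $q$ is e.c., and $\kappa_0$ is the required transformation.
\end{proof}

\subsection{Entwined toposes}
\begin{definition}
Subtoposes $\E$ and $\E'$ of a topos $\K$ are \emph{$\F$-entwined in $\K$} if each $\F$-point of either one admits a transformation to an $\F$-point of the other. Two toposes are \emph{$\F$-entwined} if they have embeddings into some $\K$ for which this holds.
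\end{definition}

\begin{proposition}
\label{entwined}
If $\E$ and $\E'$ are $\F$-entwined in $\K$, then they have the same e.c.\ $\F$-points. Hence $\E_\Fec = \E'_\Fec$ as subtoposes of $\K$.
\end{proposition}
\begin{proof}
Let $p$ be e.c.\ in $\E$, and consider any $\eta: p \Rightarrow q$ with $q$ in $\E'$. Choose $\theta: q \Rightarrow r$ with $r$ in $\E$. Then $\theta\eta$ is an immersion, and by \eqref{monotone} so is $\eta$.

At least one such $\eta$ exists. It makes $p^*(m)$ a pullback of $q^*(m)$ for each monomorphism $m$ of $\K$, so every $m$ valid in $\E'$ is valid in $p$. Thus $p$ lies in $\E'$, and it is e.c.\ there by the first paragraph. The converse is symmetric, and the last claim follows from Fact \ref{subtoposes}(i) and (iii).
\end{proof}

\section{Strong existential closedness and local zero-dimensionality}
\label{sec:sec}
\begin{definition}
Let $\B$ be a subobject basis for a generating set $\X$ of $\E$. A geometric morphism into $\E$, or a subtopos of $\E$, is \emph{$(\X,\B)$-s.e.c.}\ if the monomorphisms
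\[
A \vee \neg A \hookrightarrow X \qquad (X \in \X,\ A \in \B_X)
\]
are all valid in it. It is \emph{s.e.c.}\ if this holds for some $(\X,\B)$. A topos is \emph{locally zero-dimensional} if it has a generating set for which the complemented subobjects form a subobject basis.
\end{definition}

\begin{proposition}
\label{sec-implies-ec}
Every s.e.c.\ $\F$-point is e.c. In particular, all $\F$-points of a locally zero-dimensional topos are e.c.
\end{proposition}
\begin{proof}
Let $p$ be $(\X,\B)$-s.e.c., let $\eta: p \Rightarrow q$, and let $A \in \B_X$. Then
\[
\eta[A] \wedge p^*(\neg A) \leq \eta[A] \wedge \eta[\neg A] = \eta[A \wedge \neg A] = 0.
\]
Since $p^*A \vee p^*(\neg A) = p^*X$, it follows that $\eta[A] \leq p^*A$. So $\eta$ reflects $A$, and Lemma \ref{test} applies. For the second claim, take $\B$ to consist of complemented subobjects, so that $A \vee \neg A = X$.
\end{proof}

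\begin{proposition}
\label{sec-implies-lzd}
Every s.e.c.\ subtopos is locally zero-dimensional.
\end{proposition}
\begin{proof}
Let $i: \G \hookrightarrow \E$ be $(\X,\B)$-s.e.c. By Fact \ref{subtoposes}(ii), the objects $i^*X$ with $X \in \X$ generate $\G$, and each subobject of $i^*X$ is a join of subobjects $i^*A$ with $A \in \B_X$. Each such $i^*A$ has the complement $i^*(\neg A)$.
\end{proof}

\section{The classifying topos of e.c.\ models}
\label{sec:main}
\begin{theorem}
\label{main}
Let $\B$ be a subobject basis for a generating set $\X$ of a topos $\E$, and assume that all e.c.\ $\F$-points of $\E$ are $(\X,\B)$-s.e.c. For a subtopos $\G \hookrightarrow \E$ with enough $\F$-points, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\G$ is the subtopos $\E_\Fec$,
\item $\G$ is locally zero-dimensional and is $\F$-entwined with $\E$ in $\E$,
\item $\G$ is the largest $(\X,\B)$-s.e.c.\ subtopos of $\E$ with enough $\F$-points.
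\end{enumerate}
For any topos $\G$ with enough $\F$-points, so are these:
\begin{enumerate}[label=(\roman*$'$)]
\item $\G$ is equivalent to $\E_\Fec$,
\item $\G$ is locally zero-dimensional and is $\F$-entwined with $\E$,
\item $\G$ is equivalent to the largest $(\X,\B)$-s.e.c.\ subtopos of $\E$ with enough $\F$-points.
\end{enumerate}
In (iii) and (iii$'$), one may replace ``$(\X,\B)$-s.e.c.'' by ``s.e.c.''.
\end{theorem}
\begin{proof}
By the assumption and Fact \ref{subtoposes}(iii) and (iv), $\E_\Fec$ is $(\X,\B)$-s.e.c.\ and has enough $\F$-points. Let $\G$ be any s.e.c.\ subtopos with enough $\F$-points. Its $\F$-points are s.e.c.\ in $\E$, hence e.c.\ by Proposition \ref{sec-implies-ec}. As $\G$ is the union of their images, it is contained in $\E_\Fec$. This proves (i) $\Leftrightarrow$ (iii), (i$'$) $\Leftrightarrow$ (iii$'$) and the final sentence.

By Proposition \ref{sec-implies-lzd}, $\E_\Fec$ is locally zero-dimensional. It is $\F$-entwined with $\E$ in $\E$, using Theorem \ref{existence} in one direction and identity transformations in the other. This proves (i) $\Rightarrow$ (ii) and (i$'$) $\Rightarrow$ (ii$'$).

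Finally, let $\G$ be locally zero-dimensional with enough $\F$-points. All its $\F$-points are e.c.\ by Proposition \ref{sec-implies-ec}, so $\G = \G_\Fec$. If $\G$ is $\F$-entwined with $\E$ in some $\K$, then Proposition \ref{entwined} gives $\G = \E_\Fec$ as subtoposes of $\K$. This proves (ii$'$) $\Rightarrow$ (i$'$), and taking $\K = \E$ proves (ii) $\Rightarrow$ (i).
\end{proof}

\begin{remark}
The statement in \cite{KW} can be read over $\E$ or up to equivalence of toposes, which is why we prove both versions. The two readings cannot be mixed. Take $\F = \Set$ and let $\E$ be the topos of sheaves on the Cantor space. It is locally zero-dimensional with enough points, so $\E_\Fec = \E$. A non-empty proper clopen subset gives a proper subtopos equivalent to $\E$, which satisfies (i$'$) and (ii$'$) but not (iii).
\end{remark}

\subsection{Coherent theories}
Let $T$ be a coherent theory, with generic model $G_T$. We use the following standard facts.
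\begin{enumerate}
\item Points $p$ of $\Set[T]$ and their transformations correspond to models $M$ of $T$ and their homomorphisms, with $p^*(\phi(G_T)) = \phi(M)$. The objects $\phi(G_T)$ with $\phi$ coherent form a generating set $\X$. Their subobjects $\psi(G_T)$ with $\psi$ coherent form a subobject basis $\B$ \cite[Chapter X]{MM}.
\item The topos $\Set[T]$ has enough points \cite[\S IX.11]{MM}.
\item The subtoposes of $\Set[T]$ are the classifying toposes $\Set[T']$ of the geometric theories $T' \supseteq T$ in the same language \cite[Theorem 3.2.5]{Car}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main-coherent}]
By Lemma \ref{test}, a homomorphism reflects coherent formulas exactly when the corresponding transformation is an immersion. So the e.c.\ models are the e.c.\ points. A subtopos $\Set[T']$ contains all of them if and only if $T' \subseteq T^{\ec}$, whence $\Set[T^{\ec}] = \Set[T]_{\Set\textup{-ec}}$.

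It remains to check the assumption of Theorem \ref{main}, which is the compactness argument of \cite[Lemme 14]{BYP}. Let $M$ be an e.c.\ model, with point $p$. Let $\psi(G_T) \leq \phi(G_T)$ be in $\B$, and let $a \in \phi(M) \setminus \psi(M)$. As $M$ is e.c., the theory consisting of $T$, the positive atomic diagram of $M$ and $\psi(a)$ has no model. By compactness, a finite part of the diagram already suffices for this. Take its conjunction and existentially quantify the constants outside $a$. This yields a coherent $\chi(x)$ such that $M \models \chi(a)$ and $\psi \wedge \chi$ is empty in every model of $T$.

Since $\Set[T]$ has enough points, $(\psi \wedge \chi)(G_T) = 0$. Therefore $(\phi \wedge \chi)(G_T) \leq \neg \psi(G_T)$ in $\Sub(\phi(G_T))$, and so $a \in p^*(\neg \psi(G_T))$. Thus $p$ is $(\X,\B)$-s.e.c., and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{Kan24}

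\bibitem[BP07]{BYP}
I.~Ben Yaacov and B.~Poizat, \emph{Fondements de la logique positive}, J. Symbolic Logic \textbf{72} (2007), 1141--1162.

\bibitem[B\v{S}83]{BS}
A.~Blass and A.~\v{S}\v{c}edrov, \emph{Classifying topoi and finite forcing}, J. Pure Appl. Algebra \textbf{28} (1983), 111--140.

\bibitem[Car18]{Car}
O.~Caramello, \emph{Theories, Sites, Toposes}, Oxford University Press, 2018.

\bibitem[Joh02]{Joh}
P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem[Kan22]{Kan22}
K.~Kanalas, \emph{Positive model theory of interpretations}, arXiv:2211.14600, 2022.

\bibitem[Kan24]{Kan24}
K.~Kanalas, \emph{Positively closed $Sh(B)$-valued models}, arXiv:2409.11231, 2024.

\bibitem[KW24]{KW}
M.~Kamsma and J.~Wrigley, \emph{Existentially closed models and locally zero-dimensional toposes}, arXiv:2406.02788, 2024.

\bibitem[MM94]{MM}
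S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1994.

\end{thebibliography}

\end{document}
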